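\documentclass[aps,onecolumn,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{The Bond Threshold of Honeycomb Lattices with Dilute Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bond percolation on the defective honeycomb lattice of Spencer and Ziff, in which a fraction $f$ of the bonds are flipped at random. We prove that the threshold is $p_c=1-2\sin(\pi/18)+\kappa f+o(f)$ with $0.078<\kappa<0.111$, so that a small density of flips strictly raises it. It follows that the variance of the polygon distribution does not determine the threshold, even to first order. We also find a closed form, $\kappa=0.091983\ldots$, by solving Yang--Baxter functional equations for the neighborhood of a pivotal bond. This last step rests on the customary but unproved choice of a minimal solution. The value agrees with the published simulations at small $f$ with no fitted parameter.
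\end{abstract}

\maketitle

\section{Introduction}

Graphene sheets, dry foams and epithelial tissues are all close to honeycomb lattices, and they depart from the ideal by the same local move: one bond rotates and four tiles change neighbors. Spencer and Ziff \cite{SZ} modeled this with the defective honeycomb (DHC) lattice, in which a fraction $f$ of the bonds are flipped at random. In their simulations the bond threshold grew with the variance $v$ of the number of sides per tile, with regression line $p_c=0.6533+0.00649v$. They found other three-coordinated lattices to be consistent with this trend, as had been noted for the Voronoi network \cite{BZ}.

These observations support a conjecture of Wierman \cite{Wierman}, which in dual form says that the honeycomb has the lowest bond threshold of all three-coordinated planar lattices. However, we know of no earlier proof that flips raise the threshold, even at low density. The usual enhancement argument \cite{AG} does not apply, because a flip destroys some connections while it creates others.

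In this paper we determine the effect of dilute flips. Throughout we write
\[
p=2\sin(\pi/18)=0.347296\ldots,\qquad q=1-p
\]
for the bond thresholds of the triangular and honeycomb lattices \cite{SE}. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{As $f\to0$, the bond threshold of the DHC lattice satisfies}
\begin{equation}
p_c(f)=q+\kappa f+o(f),\qquad 0.078<\kappa<0.111 .
\label{eq:main}
\end{equation}

The proof uses standard arm estimates for planar percolation, which we state where they are needed. We will also derive the closed form
\begin{equation}
\kappa=p\left\{\frac{\left(8\sin\frac{2\pi}{9}-\frac{8}{\sqrt3}+\frac3\pi\right)^2+2\left(4\sin\frac{\pi}{9}+\frac{2}{\sqrt3}-\frac3\pi\right)^2}{48\sin^2\frac{\pi}{9}}-1\right\}=0.091983\ldots
\label{eq:exact}
\end{equation}
Equation (\ref{eq:exact}) depends on an assumption stated in section \ref{sec:exact}. The theorem does not.

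\section{Dilute DHC Lattice}

\subsection{Definition}
In Ref.\ \cite{SZ}, $3n^2f$ bonds of an $n\times n$ honeycomb are chosen uniformly, with repetition, and flipped in turn. We work with the limit $n\to\infty$. Each bond then receives an independent Poisson number of flip attempts with mean $f$, and the attempts are made in random order. An attempt on a side of a triangular tile is refused. For small $f$ the chosen bonds form finite clusters, so the lattice is well defined.

\subsection{Example}
A flip is simplest in the dual triangular lattice. Let $ABC$ and $ABD$ be adjacent triangles, which form a rhombus with vertices $A,C,B,D$ in counterclockwise order. The flip replaces the short diagonal $AB$ by the long diagonal $CD$. Tiles $A$ and $B$ become pentagons, and tiles $C$ and $D$ become heptagons.

From now on we work in the dual. We color the plane black on its vertices and open bonds, and white on the open bonds of the three-coordinated lattice.

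\subsection{Properties}
Call a chosen bond \emph{isolated} if it is chosen once and no bond sharing an endpoint with it is chosen. Call it \emph{crowded} otherwise. An isolated bond is always flipped, and crowded bonds have density $O(f^2)$. Each tile is changed by one side when any of twelve bonds is flipped, so
\begin{equation}
v=12f+O(f^2).
\label{eq:v}
\end{equation}

\section{Relationship between flips and the threshold}

\subsection{Pivotal weights}
A \emph{quad} $Q$ is a simply connected region whose boundary is colored in four arcs, alternately black and white. Fix a finite hole $\Lambda$ in $Q$, and sample critical percolation outside the hole. The contents of $\Lambda$ affect whether the black arcs are joined only if all four interfaces from the corners of $Q$ reach $\Lambda$. In that case the \emph{state} $\sigma$ records which boundary vertices of $\Lambda$ are joined outside it, and which are attached to each black arc. We do not distinguish the two arcs.

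We use the following ratio limit. Fix a bond $e$. There are weights $\Psi(\sigma)\ge0$ such that
\begin{equation}
\frac{\mathbb P_Q(\sigma)}{\mathbb P_Q(e\text{ is pivotal})}\longrightarrow\Psi(\sigma)\qquad(R\to\infty),
\label{eq:ratio}
\end{equation}
uniformly over all quads that contain the disc of radius $R$ about $e$. This is the ratio form of the coupling property of Garban, Pete and Schramm \cite[Sec.\ 3]{GPS}; see also \cite{DGLZ}. It is written there for site percolation. Its proof uses the box-crossing property, the FKG inequality and planar duality, all of which hold for critical bonds on the triangular lattice \cite{GM}. We use it, and the arm estimates of appendix \ref{apx:linear}, in that setting.

Since the limit does not depend on $Q$, a symmetry of the model can only multiply all the weights by one constant. For an involution the constant is 1. The lattice symmetries are generated by reflections, so they preserve $\Psi$, and every bond has pivotal weight 1.

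Now delete the bond $AB$, and let $r$ be the total weight of the states in which a bond $CD$ would be pivotal. Flipping $AB$ changes a crossing probability by $p(r-1)$ times the pivotal probability of $AB$. Changing the probability of $AB$ by $dp$ changes it by $dp$ times the same quantity. The two effects cancel along a line of slope
\begin{equation}
\kappa=p\,(r-1).
\label{eq:kappa}
\end{equation}
In appendix \ref{apx:linear} we prove that $p_c(f)=q+\kappa f+o(f)$ with this $\kappa$. The rest of this section bounds $r$.

\subsection{Relations from self-duality}
Take as the hole the five bonds of the rhombus. For a partition $\pi$ of its vertices, let $\Phi(\pi)$ be the weight of the states in which $\pi$ joins the two black arcs. By symmetry the nonzero values are
\[
s=\Phi(AC),\quad a=\Phi(AB),\quad c=\Phi(CD),\quad m=\Phi(AC,BD),\quad t=\Phi(ABC),\quad y=\Phi(ACD),\quad T=\Phi(ABCD).
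\]
Averaging over the four sides, the pivotal weight of $AB$ is $q^4a+4pq^3(t-s)+2p^2q^2(2T-y-m)=1$. The weight $r$ is the same expression with $a\leftrightarrow c$ and $t\leftrightarrow y$. Therefore
\begin{equation}
r-1=\Delta\equiv q^4(c-a)+2pq^2(1+q)(y-t).
\label{eq:delta}
\end{equation}

Tile the plane by hexagons, each formed by the vertices of an up-triangle and the centers of the three adjacent down-triangles. By the star--triangle transformation \cite{SE}, any hexagon may be filled with a triangle of bonds of probability $p$ or with a star of bonds of probability $q$. Consider a half-turn about the center of a hexagon, or about the midpoint of one of its sides, combined with the exchange of black and white. It maps the tiling to itself and turns triangle fillings into star fillings. It is therefore an involutive symmetry of the model, and it preserves $\Psi$.

Suppose such a half-turn preserves a hole with three black vertices $X,Y,Z$, together with the law outside the hole. There are six states. In $Y|Z$ the vertices $Y$ and $Z$ are attached to different arcs and $X$ is isolated. In $YZ|X$ the pair and $X$ are attached to different arcs. The half-turn exchanges these two states, so they have a common weight $w_X$.

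Joining $Y$ to $Z$ completes the crossing in the states $Y|Z$, $XY|Z$ and $XZ|Y$. Joining $X$ to them as well completes it in $X|Y$, $X|Z$ and $YZ|X$. Hence \emph{every step from no connection to a pair, and from a pair to all three, increases $\Phi$ by the same amount} $w_X+w_Y+w_Z$. We apply this to two holes.

The first is the triangle $ABC$, which we take to be an up-triangle. Call its step $N$. The pivotal weight of $AB$ is $(q^2+2pq)N=1$, so $N=1/(1-p^2)=1.137158\ldots$ Averaging over $AD$ and $BD$ gives
\begin{align*}
\Phi_1(\emptyset)&=2pqs+p^2t, & \Phi_1(AB)&=q^2a+(1-q^2)t,\\
\Phi_1(AC)&=q^2s+pq(y+m)+p^2T, & \Phi_1(ABC)&=q^2t+(1-q^2)T .
\end{align*}

For the second hole, replace $ABC$ by a star with center $O$, and keep the triangle in the neighboring hexagon that contains $AD$. The bonds $OA$ and $AD$ occupy two rhombi, which meet along the common side of the two hexagons. The half-turn about the midpoint of that side preserves their union and the law outside it. We take this union as the hole, with black vertices $O,A,D$. Its step equals the pivotal weight of $AD$, which is 1. Averaging over $OB$, $OC$ and $BD$ gives
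\begin{align*}
\Phi_2(\emptyset)&=q^2(qs+py)+(1-q^2)ps, & \Phi_2(OD)&=(1-pq)(qy+ps)+pq^2c,\\
\Phi_2(AD)&=q^2(qm+pT)+(1-q^2)(qs+pt), & \Phi_2(OAD)&=(1-pq)(qT+pt)+pq(qy+ps).
\end{align*}
Taking differences, we obtain five exact relations:
\begin{equation}
\begin{aligned}
R_1&\equiv q^2a+2pq(t-s)=N,\\
R_2&\equiv (q^2-2pq)s+pq(y+m)+p^2(T-t)=N,\\
R_3&\equiv q^2(t-a)+(1-q^2)(T-t)=N,\\
R_4&\equiv q\,[\,pqc+(1-2pq)y-(1-3pq)s\,]=1,\\
R_5&\equiv q\,[\,(1-2pq)T+pqy+p(q-p)t-2pqs-q^2m\,]=1 .
\end{aligned}
\label{eq:five}
\end{equation}

\subsection{Bounds on the slope}
The rhombus has 28 states, which fall into the eleven symmetry classes of table \ref{table:states}. The vector $(s,a,c,m,t,y,T)$ is a combination of the rows of the table with nonnegative coefficients, namely the total weights of the classes.

\begin{table}[h]
\caption{States of the rhombus. The bar separates the vertices attached to the two black arcs, $(BD)$ is a cluster attached to neither, and unlisted vertices are isolated. Columns $s$ to $T$ give the fraction of each class in which the partition joins the arcs. The last two columns evaluate (\ref{eq:forms}).}
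\label{table:states}
\begin{tabular}{|l|c|ccccccc|c|c|}
\hline
Class & States & $s$ & $a$ & $c$ & $m$ & $t$ & $y$ & $T$ & $G_-$ & $G_+$\\ \hline\hline
$A|C$ & 4 & 1/4 & 0 & 0 & 1/2 & 1/2 & 1/2 & 1 & 0.0005 & 0.0371\\
$A|B$ & 1 & 0 & 1 & 0 & 0 & 1 & 0 & 1 & 0.0206 & 0.0005\\
$C|D$ & 1 & 0 & 0 & 1 & 0 & 0 & 1 & 1 & 0.0007 & 0.0007\\
$A|C,\ (BD)$ & 4 & 1/4 & 0 & 0 & 1 & 1/2 & 1/2 & 1 & 0.0531 & 0.0005\\
$AC|B$ & 4 & 1/4 & 1 & 0 & 1/2 & 1 & 1/2 & 1 & 0.0206 & 0.0142\\
$AC|D$ & 4 & 1/4 & 0 & 1 & 1/2 & 1/2 & 1 & 1 & 0.0007 & 0.0143\\
$AB|C$ & 2 & 1/2 & 0 & 0 & 1 & 1/2 & 1 & 1 & 0.0006 & 0.0508\\
$CD|A$ & 2 & 1/2 & 0 & 0 & 1 & 1 & 1/2 & 1 & 0.0005 & 0.0508\\
$ABC|D$ & 2 & 1/2 & 0 & 1 & 1 & 1/2 & 1 & 1 & 0.0329 & 0.0006\\
$ACD|B$ & 2 & 1/2 & 1 & 0 & 1 & 1 & 1/2 & 1 & 0.0529 & 0.0005\\
$AC|BD$ & 2 & 1/2 & 1 & 1 & 1/2 & 1 & 1 & 1 & 0.0004 & 0.0143\\
\hline
\end{tabular}
\end{table}

Consider the two linear forms
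\begin{equation}
\begin{aligned}
G_-&=\Delta+1.126R_1-0.397R_2+0.577R_3-1.008R_4-0.702R_5,\\
G_+&=-\Delta-1.104R_1+0.543R_2-0.560R_3+0.887R_4+0.706R_5 .
\end{aligned}
\label{eq:forms}
\end{equation}
With coefficients accurate to $10^{-5}$, they are
\begin{align*}
G_-&=-0.08140s+0.05239a+0.03236c+0.10521m-0.06465t-0.06445y+0.03283T,\\
G_+&=\phantom{-}0.09152s-0.05026a-0.05026c-0.07323m+0.05478t+0.05497y-0.00404T .
\end{align*}
Both exceed $0.0003$ on every row of the table, which is more than the rounding error. Hence $G_\pm\ge0$ for the true weights. Substituting (\ref{eq:five}) gives
\[
1.710-1.306N\le r-1\le1.593-1.121N ,
\]
so $0.2248<r-1<0.3183$. With (\ref{eq:kappa}) this proves the bounds in (\ref{eq:main}).

\section{Determination of $\kappa$}
\label{sec:exact}

To find $r$ exactly we view the triangular lattice as one of the critical isoradial lattices \cite{Baxter,GMiso}. Put $\gamma=\pi/3$. Each bond is a diagonal of a rhombus, and if the rhombus has angle $3u$ at the ends of the bond, the bond is open with probability $P(u)=\sin u/\sin(\gamma+u)$. The triangular lattice has $u=\pi/9$.

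A hole is now a polygon with $n$ sides, whose directions in counterclockwise order are $3u_1,\dots,3u_n$. One interface crosses each side. In a state, four of these run to the corners of the quad and the others are paired in arcs. By $Z$-invariance \cite{Baxter}, the weights should depend only on the $u_j$. They then obey three equations.

\emph{Exchange.} Moving one rhombus from the hole to the outside gives
\begin{equation}
\Psi(\dots,u_{j+1},u_j,\dots)=[\,1-P(u)+P(u)e_j\,]\,\Psi(\dots,u_j,u_{j+1},\dots),\qquad u=u_{j+1}-u_j .
\label{eq:exchange}
\end{equation}
Here $e_j$ joins the interfaces at $j$ and $j+1$ and creates a new arc $(j,j+1)$. It gives zero if it joins two of the four long interfaces.

\emph{Cyclicity.} The weights are unchanged when the sides are relabeled, with $u_{j+n}=u_j+2\gamma$.

\emph{Reduction.} If $u_{j+1}=u_j-\gamma$, the outside has a corner of zero angle and the arc $(j,j+1)$ is forced. The weights then equal those of the polygon without these two sides.

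These are quantum Knizhnik--Zamolodchikov equations of the kind used by Jimbo and Miwa for correlation functions \cite{JM}. We adapt their contour integrals to states with four long interfaces. The integrand becomes elementary at the percolation point, where it has the form used by Di Francesco and Zinn-Justin for closed contours \cite{DZ}. Define
\[
\zeta(u)=\frac{\cos(3u/2)}{\sin(\gamma-u)},\qquad Z_n=\prod_{j<k}\zeta(u_k-u_j),\qquad
\chi_j(z)=\prod_{l\le j}\frac1{\sin(z-u_l)}\prod_{l>j}\frac1{\sin(\gamma-z+u_l)},
\]
and, with $K(x)=\sin x\,\sin(\gamma+x)$,
\[
F_{jk}=\iint\frac{dz\,dz'}{(2\pi i)^2}\,K(z'-z)\,\chi_j(z)\,\chi_k(z') .
\]
The contours run upward with $u_l<\mathrm{Re}\,z<u_l+\gamma$ for all $l$, and other values of the $u_l$ are reached by analytic continuation. In appendix \ref{apx:solve} we verify that the three equations are solved by
\begin{equation}
\begin{aligned}
n=4:&\quad \Psi=Z_4 ;\\
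n=6:&\quad \Psi=\frac{Z_6}{16\sqrt3}\int\frac{dz}{2\pi i}\,\chi_j(z) &&\text{for the arc }(j,j+1);\\
n=8:&\quad \Psi=Z_8F_{jk}/3072 &&\text{for the arcs }(j,j+1),\,(k,k+1),\ j<k;\\
&\quad \Psi=-Z_8F_{jj}/3072 &&\text{for the nested arcs }(j,j+1),\,(j-1,j+2).
\end{aligned}
\label{eq:solution}
\end{equation}

Equations of this type fix a solution only up to periodic factors. As in Ref.\ \cite{JM}, we take the minimal solution, in which no such factor is inserted. \emph{We assume that the limit (\ref{eq:ratio}) is proportional to this solution. We have not proved it.} Everything else in this section is a direct calculation.

Let $\epsilon=\pi/9$, and let $U$ and $V$ be the centers of $ABC$ and $ABD$. The hole of the single bond $AB$ is the rhombus $UAVB$, with weight $Z_4=9\sin^24\epsilon$. To include $C$ and $D$ we use the degenerate octagon $CUAVDVBU$, for which
\[
(u_1,\dots,u_8)=(0,\,-\epsilon,\,\epsilon,\,0,\,\gamma,\,\gamma-\epsilon,\,\gamma+\epsilon,\,\gamma),\qquad Z_8=\frac{2187\sin^24\epsilon}{64\sin^4\epsilon}.
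\]
Deleting $AB$ joins side 2 to side 3 and side 6 to side 7. The bond $CD$ is pivotal when all four long interfaces survive this, that is, when each join absorbs one arc. The contributing states are those with $j\in\{1,2,3\}$ and $k\in\{5,6,7\}$. Both sums can be done with the identity
\[
\chi_{j-1}+\chi_j+\chi_{j+1}=\frac{\sin\gamma\,\sin(\gamma+u_j-u_{j+1})}{\sin(\gamma-z+u_j)\,\sin(z-u_{j+1})}\,\chi_j .
\]
Put $z=\gamma/2+i\xi$ and $z'=3\gamma/2+i\xi'$, and use $4\sin x\sin(\gamma-x)\sin(\gamma+x)=\sin3x$. The two sums become $128\sin\gamma\sin\epsilon$ times $h(\xi)$ and $h(\xi')$ respectively, where
\[
h(\xi)=\frac{\cosh2\xi-\frac12}{\cosh^23\xi\,\left(\cosh^23\xi-\frac34\right)} .
\]
The kernel becomes $K=\frac14[1+2\cosh2(\xi-\xi')]$. Since $h$ is even, dividing by $Z_4$ gives
\begin{equation}
r=\frac{243}{256\,\pi^2\sin^2\epsilon}\left[\left(\int h\,d\xi\right)^2+2\left(\int h\cosh2\xi\,d\xi\right)^2\right].
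\label{eq:rint}
\end{equation}
The integrals follow by partial fractions from
\[
\int_{-\infty}^\infty\frac{\cosh\lambda\tau\,d\tau}{\cosh^2\tau-\sin^2\theta}=\frac{2\pi\sin\lambda\theta}{\sin(\pi\lambda/2)\,\sin2\theta},
\]
taken at $\lambda=0,\frac23,\frac43$ and $\theta=0,\frac\pi3$, with the values at zero understood as limits. They are
\[
\int h\,d\xi=\frac{4\pi}{27}\left(8\sin2\epsilon-\frac8{\sqrt3}+\frac3\pi\right),\qquad
\int h\cosh2\xi\,d\xi=\frac{4\pi}{27}\left(4\sin\epsilon+\frac2{\sqrt3}-\frac3\pi\right).
\]
Thus $r=1.264853\ldots$, and (\ref{eq:kappa}) gives (\ref{eq:exact}). This value lies inside the proved interval $1.2248<r<1.3183$.

\section{Comparison with simulations and other defects}

By (\ref{eq:v}), the initial slope of $p_c$ against $v$ is $\kappa/12$. The theorem places it between $0.0065$ and $0.0093$, and (\ref{eq:exact}) gives $0.0076652$. Table \ref{table:data} compares the resulting line with the four least defective lattices of Ref.\ \cite{SZ}. The first three agree within the error bars. The fourth, at $f\approx0.1$, is two error bars below the line. The regression slope $0.00649$ was fitted over a much wider range of $v$, and it underestimates the initial slope by about 15\%.

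\begin{table}[h]
\caption{Bond thresholds measured in Ref.\ \cite{SZ}, compared with the first-order prediction and with the regression given there.}
\label{table:data}
\begin{tabular}{|c|c|c|c|}
\hline
$\sqrt v$ & Measured $p_c$ & $q+0.0076652\,v$ & $0.6533+0.00649\,v$\\ \hline\hline
0.24 & 0.65320(25) & 0.65315 & 0.65367\\
0.55 & 0.65497(25) & 0.65502 & 0.65526\\
0.77 & 0.65715(25) & 0.65725 & 0.65715\\
1.09 & 0.66130(25) & 0.66181 & 0.66101\\
\hline
\end{tabular}
\end{table}

A different defect gives a different slope. On one sublattice of the honeycomb, replace each vertex by a triangle independently with probability $\rho$. The lattice stays three-coordinated, and $v=(12\rho+6\rho^2)/(1+\rho)$. It is a triangular array of independent three-terminal cells, so it is critical when a cell is as likely to connect all of its terminals as none \cite{Ziff,CL,BR}. Mixing the known conditions for the honeycomb and martini cells \cite{Ziff} gives
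\[
(1-\rho)(3p_c^2-p_c^3-1)+\rho\,(2p_c^2-1)(p_c^4-3p_c^3+2p_c^2+1)=0 .
\]
Hence $p_c=q+(0.06726\ldots)\rho+O(\rho^2)$, and the initial slope against $v$ is $0.005605\ldots$ This is below the proved lower bound $0.0065$ for flips. Lattices from the two families with the same small variance therefore have different thresholds.

\section{Discussion}

We have shown that dilute flips raise the bond threshold of the honeycomb linearly, at a rate set by one local quantity. When the short diagonal of a rhombus is removed, the long diagonal is more likely to be pivotal than the short one, by between 22\% and 32\%. This establishes the inequality in Wierman's conjecture for DHC lattices with small $f$. It also shows that the relation between threshold and variance in Ref.\ \cite{SZ} is an approximation whose slope depends on the type of defect.

Three questions remain open. The first is to prove that (\ref{eq:solution}) is the true ratio limit, which would make (\ref{eq:exact}) a theorem. The second is the behavior at larger $f$, and with it Wierman's conjecture in general. The third is site percolation, for which we have neither the self-duality behind (\ref{eq:five}) nor the exchange equation.

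\begin{thebibliography}{99}
\bibitem{SZ} M.~A. Spencer and R.~M. Ziff, ``Honeycomb lattices with defects,'' arXiv:1512.02579, 2015.
\bibitem{BZ} A.~M. Becker and R.~M. Ziff, ``Percolation thresholds on two-dimensional Voronoi networks and Delaunay triangulations,'' \emph{Phys. Rev. E}, vol.~80, p.~041101, 2009.
\bibitem{Wierman} J.~C. Wierman, ``On the range of bond percolation thresholds for fully triangulated graphs,'' \emph{J. Phys. A}, vol.~35, p.~959, 2002.
\bibitem{AG} M.~Aizenman and G.~Grimmett, ``Strict monotonicity for critical points in percolation and ferromagnetic models,'' \emph{J. Stat. Phys.}, vol.~63, p.~817, 1991.
\bibitem{SE} M.~F. Sykes and J.~W. Essam, \emph{J. Math. Phys.}, vol.~5, p.~1117, 1964; J.~C. Wierman, \emph{Adv. Appl. Probab.}, vol.~13, p.~298, 1981.
\bibitem{GPS} C.~Garban, G.~Pete, and O.~Schramm, ``Pivotal, cluster and interface measures for critical planar percolation,'' \emph{J. Amer. Math. Soc.}, vol.~26, p.~939, 2013.
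\bibitem{DGLZ} H.~Du, Y.~Gao, X.~Li, and Z.~Zhuang, ``Sharp asymptotics for arm probabilities in critical planar percolation,'' arXiv:2205.15901, 2022.
\bibitem{GM} G.~R. Grimmett and I.~Manolescu, \emph{Ann. Probab.}, vol.~41, pp.~2990 and 3261, 2013.
\bibitem{Baxter} R.~J. Baxter, ``Solvable eight-vertex model on an arbitrary planar lattice,'' \emph{Phil. Trans. R. Soc. A}, vol.~289, p.~315, 1978.
\bibitem{GMiso} G.~R. Grimmett and I.~Manolescu, ``Bond percolation on isoradial graphs: criticality and universality,'' \emph{Probab. Theory Relat. Fields}, vol.~159, p.~273, 2014.
\bibitem{JM} M.~Jimbo and T.~Miwa, ``Quantum KZ equation with $|q|=1$ and correlation functions of the XXZ model in the gapless regime,'' \emph{J. Phys. A}, vol.~29, p.~2923, 1996.
\bibitem{DZ} P.~Di~Francesco and P.~Zinn-Justin, ``Quantum Knizhnik--Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices,'' arXiv:math-ph/0703015, 2007.
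\bibitem{Ziff} R.~M. Ziff, \emph{Phys. Rev. E}, vol.~73, p.~016134, 2006; C.~R. Scullard, \emph{Phys. Rev. E}, vol.~73, p.~016107, 2006.
\bibitem{CL} L.~Chayes and H.~K. Lei, ``Random cluster models on the triangular lattice,'' \emph{J. Stat. Phys.}, vol.~122, p.~647, 2006.
\bibitem{BR} B.~Bollob\'as and O.~Riordan, ``Percolation on self-dual polygon configurations,'' in \emph{An Irregular Mind}, Springer, 2010.
\bibitem{Kesten} H.~Kesten, ``Scaling relations for 2D-percolation,'' \emph{Commun. Math. Phys.}, vol.~109, p.~109, 1987; P.~Nolin, \emph{Electron. J. Probab.}, vol.~13, p.~1562, 2008.
\bibitem{GPS2} C.~Garban, G.~Pete, and O.~Schramm, ``The scaling limits of near-critical and dynamical percolation,'' \emph{J. Eur. Math. Soc.}, vol.~20, p.~1195, 2018.
\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann, and A.~M. Stacey, ``Domination by product measures,'' \emph{Ann. Probab.}, vol.~25, p.~71, 1997.
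\end{thebibliography}

\appendix

\section{Proving the linear law}
\label{apx:linear}

Let $\alpha(R,R')$ be the critical probability of four alternating arms across the annulus with radii $R<R'$. Write $\alpha(R)$ when the inner radius is a fixed constant. Besides (\ref{eq:ratio}), we use the following standard facts \cite{Kesten,GM}, in which $\eta>0$ is a constant.
\begin{enumerate}
\item[(i)] $\alpha$ is quasi-multiplicative, and $\alpha(R,R')\ge c\,(R/R')^{2-\eta}$.
\item[(ii)] Six alternating arms have probability at most $C(R/R')^{\eta}\alpha(R,R')$. This follows from Reimer's inequality.
\item[(iii)] Fix $\delta,\varepsilon>0$ and a sign. For small $f$ there is a length $L$, tending to infinity as $f\to0$, with $fL^2\alpha(L)\le C(\delta,\varepsilon)$ and the following property. At bond probability $p+\delta f$ (respectively $p-\delta f$), the annulus with radii $7L$ and $8L$ contains a black (white) circuit with probability above $1-\varepsilon$. This is Kesten's scaling relation, with $L$ a large multiple of the correlation length.
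\end{enumerate}
We fix a small $\delta$ and give the dual bonds probability $p-\kappa f\pm\delta f$. Constants below may depend on $\delta$ and $\varepsilon$.

\emph{Removing the crowded flips.} A flip moves only the chosen dual bond, and moves it within its two adjacent triangles. We may therefore compare the DHC lattice with a model of finite range, in which every isolated bond is flipped and the crowded bonds are treated as follows. For the plus sign we close every crowded bond, so that black paths of the model are black paths of the DHC lattice. For the minus sign we open all sides of both triangles at every crowded bond, so that white paths of the model are white paths of the DHC lattice. Let $E$ be the event that the annulus with radii $5L$ and $10L$ contains a circuit, black for the plus sign and white for the minus sign.

\emph{Stability of four arms.} Attach a uniform variable to each bond, and let $\omega$ be the critical coloring that these variables define. Mark a bond if it is chosen or if its variable is within $f$ of $p$. Marks are independent and have probability at most $3f$. Every model used below is obtained from $\omega$ by recoloring the plane within distance 2 of marked bonds.

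Let $b(i,j)$ be the probability that some such recoloring has four alternating arms between radii $2^i$ and $2^j$, and let $\alpha_{ij}=\alpha(2^i,2^j)$. Here $i\ge i_0$, a large constant, and both quantities are 1 if $j\le i$. We claim that
\begin{equation}
b(i,j)\le C\alpha_{ij}\qquad\text{for }2^j\le L .
\label{eq:stable}
\end{equation}
The argument is adapted from Ref.\ \cite{GPS2}.

Suppose a recoloring has the four arms, but $\omega$ has no four arms between radii $2^{i+1}$ and $2^{j-1}$. Restore $\omega$ around the marks that meet this smaller annulus, one mark at a time. At some mark the four arms of the larger annulus are lost. If this mark is at distance between $2^n$ and $2^{n+1}$ from the center, it must itself have four alternating arms to distance $2^{n-3}$. The original arms also cross the annuli inside radius $2^{n-1}$ and outside radius $2^{n+2}$. These events are independent, so
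\[
b(i,j)\le\alpha_{i+1,j-1}+Cf\sum_{n=i}^{j-1}4^n\,b(i_0,n-3)\,b(i,n-1)\,b(n+2,j).
\]
We induct upward in $j$ and downward in $i$. If $b\le M\alpha$ in all earlier cases, then (i) gives
\[
b(i,j)\le C_1\alpha_{ij}\left[1+M^3f\,4^j\alpha(2^j)\right],
\]
with $C_1$ independent of $M$. Taking $M=2C_1$ closes the induction as long as $f4^j\alpha(2^j)\le M^{-3}$. By (i), $4^j\alpha(2^j)$ grows at least geometrically, so by (iii) only a bounded number of further scales lie below $L$. Discarding them costs a constant factor, which proves (\ref{eq:stable}).

\emph{Interpolation.} For bonds between radii $6L$ and $9L$, replace the flip intensity by $\phi\in[0,f]$ and the bond probability by $p-\kappa\phi\pm\delta f$. Leave all other bonds as they are. At $\phi=0$, (iii) gives $\mathbb P(E)>1-\varepsilon$. At $\phi=f$ we have the model of interest. Russo's formula gives $d\mathbb P(E)/d\phi=\sum_ed_e$, summed over $O(L^2)$ bonds, with
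\[
d_e=\bigl[\mathbb P(E\text{ with an extra attempt at }e)-\mathbb P(E)\bigr]-\kappa\bigl[\mathbb P(E\mid e\text{ open})-\mathbb P(E\mid e\text{ closed})\bigr].
\]
Each of these bonds is at distance at least $L$ from the boundary of the annulus. It contributes only when it has four alternating arms to that distance.

Fix a large $R$, and replace the configuration within distance $R^2$ of $e$ by the critical one. This matters only if there is a mark nearby, so by (\ref{eq:stable}) it changes $d_e$ by at most $C_R\,f\alpha(L)$. Next explore all interfaces inward from radius $R^2$, stopping them at radius $R$. There are three cases.

If fewer than four interfaces reach radius $R$, then $e$ has no effect on $E$. If six or more do, then (i), (ii) and (\ref{eq:stable}) bound the contribution by $CR^{-\eta}\alpha(L)$.

If exactly four do, the unexplored region around $e$ is a quad containing the disc of radius $R$. Given everything outside this quad, $E$ is either already decided or is decided by whether the two black arcs are joined. In the latter case, by (\ref{eq:ratio}), the contribution is $\pm[\,p(r-1)-\kappa+o_R(1)\,]$ times the conditional probability that $e$ is pivotal. Here $o_R(1)\to0$ as $R\to\infty$, uniformly in the quad. The leading term vanishes by (\ref{eq:kappa}), and the total pivotal probability is at most $C\alpha(L)$ by (\ref{eq:stable}).

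Adding the cases, summing over $e$ and integrating over $\phi$, we find that $\mathbb P(E)$ changes by at most
\[
C\,fL^2\alpha(L)\,\bigl[\,C_Rf+R^{-\eta}+o_R(1)\,\bigr].
\]
The prefactor is bounded by (iii). Choosing $R$ large and then $f$ small gives $\mathbb P(E)>1-2\varepsilon$ at $\phi=f$.

\emph{Conclusion.} Center copies of $E$ on a square grid of spacing $8L$. They have a bounded range of dependence, and circuits with neighboring centers intersect. For small enough $\varepsilon$, the successful centers dominate independent site percolation with density as close to 1 as we wish \cite{LSS}.

For the minus sign, the white circuits then form an infinite open cluster of the DHC lattice. For the plus sign, the black circuits surround every bounded set, so there is no infinite open cluster. Hence
\[
q+(\kappa-\delta)f\le p_c(f)\le q+(\kappa+\delta)f
\]
for all sufficiently small $f$. Since $\delta$ was arbitrary, the linear law follows.

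\section{Solving the functional equations}
\label{apx:solve}

Here we verify (\ref{eq:solution}). The integrands decay like $e^{-6|\mathrm{Im}\,z|}$. We use the elementary identities
\[
\zeta(-u)=[1-P(u)]\,\zeta(u),\qquad\zeta(2\gamma-u)=\zeta(u),\qquad\zeta(u)\,\zeta(u-\gamma)=2\sin u .
\]

\emph{Cyclicity.} The second identity makes $Z_n$ cyclic. Relabeling turns $\chi_j$ into $\chi_{j+1}$, because $\sin(\gamma-z+u_1+2\gamma)=\sin(z-u_1)$. An arc that passes from the last position to the first is handled by $\chi_n(z)=\chi_0(z-2\gamma)$ and $K(2\gamma-x)=K(x)$.

\emph{Exchange.} Swapping $u_j$ and $u_{j+1}$ multiplies $Z_n$ by $1-P(u)$ and leaves $\chi_k$ unchanged for $k\ne j$. This proves (\ref{eq:exchange}) for states without the arc $(j,j+1)$.

For a state $\sigma$ with that arc, the swapped weight must equal $\Psi(\sigma)+P(u)\sum\Psi(\sigma')$, summed over the other states with $e_j\sigma'=\sigma$. We have $\chi_j/\chi_{j-1}=g(z-u_j)$ with $g(x)=\sin(\gamma-x)/\sin x$, and
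\begin{equation}
\sin(\gamma-u)\,g(x-u)-\sin(\gamma+u)\,g(x)=\sin u\,[\,1+g(x)\,g(x-u)\,].
\label{eq:one}
\end{equation}
Indeed, the difference of the two sides is periodic, has no poles, is bounded at infinity, and vanishes at $x=\gamma$. Equation (\ref{eq:one}) says that $1-P$ times the swapped $\chi_j$ equals $\chi_j+P(\chi_{j-1}+\chi_{j+1})$. This is the required equation whenever the states $\sigma'$ are obtained by moving the arc one step to either side.

There are two other cases. First, suppose the second arc is adjacent, say at $(j+2,j+3)$. The missing state with labels $(j+1,j+2)$ is then replaced by the two nested states with inner arcs at $j+1$ and $j+2$. We therefore need $F_{l,l+1}=-F_{ll}-F_{l+1,l+1}$. Put $x=z'-z$, $g=g(z-u_{l+1})$ and $g'=g(z'-u_{l+1})$, and symmetrize the integrands in $z$ and $z'$. The claim follows from
\[
K(x)+K(-x)=\sin^2x,\qquad K(x)\,g'+K(-x)\,g=-\sin^2x\,(1+gg'),
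\]
the second of which is (\ref{eq:one}).

Second, suppose $\sigma$ is nested. The only $\sigma'$ then has the arcs $(j-1,j)$ and $(j+1,j+2)$. Put $g_1=g(z-u_j)$ and $g_2=g(z-u_{j+1})$, with primes for $z'$. After symmetrization the required equation is
\[
\sin x\,[\,\sin(\gamma+u)\,g_1g_1'-\sin(\gamma-u)\,g_2g_2'\,]=\sin u\,[\,\sin(\gamma+x)\,g_1'g_2'-\sin(\gamma-x)\,g_1g_2\,].
\]
The poles at $z=u_j$ and $z=u_{j+1}$ cancel between the two sides, so their difference is a combination of $e^{iz}$ and $e^{-iz}$. It vanishes at $z=z'$ and at $z=u_j+\gamma$, and is therefore zero.

\emph{Reduction.} Let $u_{j+1}=u_j-\gamma+\nu$ with $\nu\to0$. The prefactor contains $\zeta(-\gamma+\nu)\sim\sqrt3\,\nu$, so a weight survives only if a contour is pinched. This happens only in $\chi_j$, between the poles $z=u_j$ and $z=u_{j+1}+\gamma$, and it contributes $1/\nu$.

By the third identity for $\zeta$, each remaining side then gives a factor 2. For $n=8$ the kernel at $z=u_j$ cancels the factors of sides $j$ and $j+1$ in the other integrand. For a nested state either variable can be pinched, and $-[K(x)+K(-x)]=-\sin^2x$ does the same. The result is $2^{n-2}\sqrt3$ times the expression for $n-2$ sides. This factor is $16\sqrt3$ for $n=6$ and $64\sqrt3$ for $n=8$, which gives the normalizations in (\ref{eq:solution}).

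\end{document}
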